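\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lin}{\operatorname{lin}}

\begin{document}

\title{Well-posedness of infinite dimensional affine diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an affine stochastic equation on the canonical state space of a Hilbert space can be solved from every starting point if and only if its parameters are admissible. The linear part of the drift may be the generator of any strongly continuous semigroup. The solution is unique in law, and it is strong and pathwise unique for a triangular square root of the dispersion operator. This removes all additional hypotheses on the parameters and the starting point from the existence theorem of Schmidt, Tappe and Yu. We also show that the choice of the root matters: with the self-adjoint root, a Heston model with three variance factors is not pathwise unique and has no strong solution.
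\end{abstract}

\maketitle

\section{Introduction}

Affine diffusions on $\R_+^m\times\R^n$ are well understood. Their admissible parameters were identified in \cite{DFS}. By \cite[Section 8]{FM}, every admissible set of parameters is realized by the unique strong solution of a stochastic differential equation with a suitably chosen volatility; see \cite{SV} for other state spaces. In infinite dimension there are existence results for jump processes on positive Hilbert--Schmidt operators \cite{CKK}, for Wishart processes \cite{CCK} and for measure-valued diffusions \cite{CDGS}. The recent invariance theory of \cite{AJT} allows non-Lipschitz volatilities, but it requires closed bounded subsets of the state space to be compact.

The work closest to ours is that of Schmidt, Tappe and Yu \cite{STY}, who consider the canonical state space $\cX=H_I^+\oplus H_J$ in a Hilbert space. Their existence theorem \cite[Section 3.1]{STY} concerns a bounded drift operator and, besides admissibility, assumes the following. The starting point and the constant part of the drift have their $I$-components in a compactly embedded subspace. The $II$-block of the drift operator commutes with the compact operator defining this subspace, and the norms of its rows are summable. Finally, certain ratios describing the correlation between the $I$- and $J$-components are square summable. For infinite $I$ this excludes, for instance, a common nonzero speed of mean reversion for all factors. We do not know of later work that removes these assumptions.

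Our first aim is to remove all of them and to admit unbounded drift operators (Theorem \ref{thm-ex}). The resulting conditions are necessary as well as sufficient. The proof uses the test functions of Yamada and Watanabe \cite{YW}, which were applied to countable systems in \cite{SS} and to reaction-diffusion equations in \cite{Kunze}. To handle an arbitrary positive semigroup, whose coordinates need not lead to semimartingales, we insert these functions into a relative entropy functional of the kind used in \cite{MMP}. No compactness argument is needed.

Our second aim is to decide whether strong well-posedness also holds for the self-adjoint square root of the dispersion operator, which is the volatility in the statement of the theorem in \cite{STY}. It does not, even in dimension four (Theorem \ref{thm-non}). That statement therefore needs a correction; see Remark \ref{rem-STY}. Related uniqueness questions for degenerate diffusions are studied in \cite{DeB,LP}. Pathwise non-uniqueness for square-root equations is known for super-Brownian motion with immigration \cite{Chen} and for the rough Heston model \cite{Huber,Neuman}. From these works and from \cite{BMP} we take the idea of separating two solutions by small immigrants. Our example is a classical finite dimensional diffusion, and the separation is proved with a subharmonic function for the two-point motion.

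Section \ref{sec-frame} contains the framework. In Section \ref{sec-ex} we state and prove the existence result, and in Section \ref{sec-non} we treat the self-adjoint root. Section \ref{sec-examples} gives examples. An inequality for stochastic convolutions is proved in Appendix \ref{app}.

\section{Affine equations on the canonical state space}\label{sec-frame}

Let $H$ be a real Hilbert space with orthonormal basis $(e_k)_{k\in I\cup J}$, where $I,J\subset\N$ are disjoint. We write $x_k=\la x,e_k\ra$. The closed span of $(e_i)_{i\in I}$ is $H_I$, the projection onto it is $\pi_I$, and $x_I=\pi_Ix$; likewise for $J$. We identify $H_I$ with $\ell^2(I)$, ordered coordinatewise, and denote its positive cone by $H_I^+$. The state space is $\cX=H_I^+\oplus H_J$. The trace norm and the Hilbert--Schmidt norm are $\|\cdot\|_1$ and $\|\cdot\|_2$, and $(v\otimes u)x=\la u,x\ra v$.

The \emph{parameters} are a vector $m_0\in H$, the generator $A$ of a $C_0$-semigroup $(T_t)$ on $H$, and an affine map
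\[
S(x)=n_0+Nx,\qquad n_0\in L_1(H),\quad N\in L(H,L_1(H)),
\]
such that $S(x)$ is self-adjoint and nonnegative for all $x\in\cX$. Put $n_k=Ne_k$. Then $n_0\ge0$, $n_i\ge0$ for $i\in I$, and $n_j=0$ for $j\in J$. Moreover $(\Tr n_i)_{i\in I}\in\ell^2(I)$, because $x\mapsto\Tr Nx$ is a bounded functional.

Let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$. A \emph{volatility} is a continuous map $\sigma:\cX\to L_2(U,H)$ with $\sigma\sigma^*=S$. It corresponds to $\sigma\Sigma_W^{1/2}$ in the notation of \cite{STY}. One example is $S^{1/2}$, by the Powers--St{\o}rmer inequality \cite{PS}
\begin{equation}\label{PS}
\|C_1^{1/2}-C_2^{1/2}\|_2^2\le\|C_1-C_2\|_1\qquad(C_1,C_2\ge0).
\end{equation}
We study the equation
\begin{equation}\label{SDE}
dX_t=(m_0+AX_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x\in\cX.
\end{equation}
A \emph{weak solution} is a continuous adapted $\cX$-valued process $X$, defined together with $W$ on some stochastic basis, such that
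\begin{equation}\label{mild}
X_t=m^x(t)+\int_0^tT_{t-s}\sigma(X_s)\,dW_s,\qquad m^x(t):=T_tx+\int_0^tT_sm_0\,ds.
\end{equation}
It is \emph{strong} if it is adapted to the completed filtration of $W$. For bounded $A$ these are the usual notions.

For $p>2$, a stochastic convolution whose predictable integrand $G$ satisfies $\E\int_0^T\|G_s\|_2^p\,ds<\infty$ has a continuous version, and
\begin{equation}\label{max}
\E\sup_{t\le T}\Big\|\int_0^tT_{t-s}G_s\,dW_s\Big\|^p\le C\,\E\int_0^T\|G_s\|_2^p\,ds;
\end{equation}
see \cite[Section 7.1]{DPZ}. Since $\|\sigma(x)\|_2^2\le C(1+\|x\|)$, localization and Gronwall's lemma show that every solution has moments of all orders, bounded locally uniformly in $(t,x)$. In particular $\E X_t=m^x(t)$.

\begin{definition}
The parameters are \emph{admissible} if
\begin{enumerate}
\item[(A1)] $m_0\in\cX$ and $T_t\cX\subset\cX$ for all $t\ge0$;
\item[(A2)] $n_0e_i=0$ and $n_ke_i=0$ for all $i,k\in I$ with $i\ne k$.
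\end{enumerate}
\end{definition}

For bounded $A$, these are the conditions of \cite{STY} that the drift is inward pointing and the volatility is parallel to the boundary. We put $\lambda_i=\la n_ie_i,e_i\ra\le\Tr n_i$, so that $\lambda\in\ell^2(I)$.

\begin{definition}
A volatility $\sigma$ is \emph{separated} if $\sigma(x)=\sigma(x_I)$ for all $x\in\cX$ and there is $\ell\in H_I^+$ such that
\[
\|(\sigma(x)-\sigma(y))^*e_i\|^2\le\ell_i|x_i-y_i|\qquad\text{for all $x,y\in\cX$ and $i\in I$.}
\]
\end{definition}

Assume (A2). Put $v_i=\lambda_i^{-1/2}n_ie_i$ if $\lambda_i>0$, and $v_i=0$ otherwise, in which case $n_ie_i=0$. With $U=H$ we define the \emph{triangular volatility}
\[
\sigma_\triangle(x)=\sum_{i\in I}\sqrt{x_i}\;v_i\otimes e_i+R(x)^{1/2},\qquad R(x)=n_0+\sum_{i\in I}x_i(n_i-v_i\otimes v_i).
\]

\begin{lemma}\label{lem-tri}
Under {\rm(A2)}, the map $\sigma_\triangle$ is a separated volatility.
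\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality for the form $\la n_i\cdot,\cdot\ra$ gives $0\le v_i\otimes v_i\le n_i$. Hence $R(x)\ge0$, and its series converges in trace norm. By (A2) we have $\pi_Iv_i=\sqrt{\lambda_i}\,e_i$, and $n_0$ and $n_i-v_i\otimes v_i$ vanish on $H_I$. Thus $R(x)^{1/2}$ vanishes on $H_I$, while the first summand of $\sigma_\triangle(x)$ vanishes on $H_J$. It follows that $\sigma_\triangle\sigma_\triangle^*=S$ and, by \eqref{PS}, that
\[
\|\sigma_\triangle(x)-\sigma_\triangle(y)\|_2^2\le\sum_{i\in I}|x_i-y_i|\Tr n_i .
\]
Finally $\sigma_\triangle(x)^*e_i=\sqrt{\lambda_ix_i}\,e_i$ for $i\in I$, so we may take $\ell=\lambda$.
\end{proof}

\section{Existence of affine processes}\label{sec-ex}

\subsection{Formulation of the existence result}

Let $\mathcal U$ be the set of $u$ in the complexification $H_{\mathbb C}$ with $\operatorname{Re}u\in-H_I^+$. We extend the inner product bilinearly.

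\begin{theorem}\label{thm-ex}
The following statements are equivalent:
\begin{enumerate}[(i)]
\item The parameters are admissible.
\item For some volatility, \eqref{SDE} has a weak solution for every $x\in\cX$.
\item For every volatility, \eqref{SDE} has a weak solution for every $x\in\cX$.
\end{enumerate}
If they hold, then so do the following:
\begin{enumerate}[(a)]
\item For every separated volatility, in particular for $\sigma_\triangle$, and every $x\in\cX$, equation \eqref{SDE} has a strong solution $X^x$, and pathwise uniqueness holds. The map $x\mapsto X^x$ is continuous into $L^4(\Omega;C([0,T];H))$ for every $T$.
\item The law of a weak solution depends only on $x$ and the parameters.
\item These laws form a Markov family. For $t\ge0$ and $u\in\mathcal U$ there are $\phi(t,u)\in\mathbb C$ and $\psi(t,u)\in H_{\mathbb C}$ such that
\[
\E\, e^{\la u,X_t^x\ra}=e^{\phi(t,u)+\la\psi(t,u),x\ra}\qquad\text{for all }x\in\cX.
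\]
\end{enumerate}
\end{theorem}

\subsection{Proof of the existence result}

We begin with some consequences of (A1). Since $H_J=\cX\cap(-\cX)$ is invariant under $T_t$, the operators $P_t=\pi_IT_t|_{H_I}$ form a positive $C_0$-semigroup on $H_I$, and $\pi_IT_t=P_t\pi_I$. Fix $\omega>0$ larger than its growth bound and put $Q_t=e^{-\omega t}P_t$. Fix $g_0\in H_I$ with strictly positive coordinates. For $g\in H_I$ with $g\ge g_0$, let
\begin{equation}\label{hw}
w=\int_0^\infty Q_t^*g_0\,dt,\qquad h=\int_0^\infty Q_tg\,dt.
\end{equation}
These vectors have strictly positive coordinates and satisfy $Q_t^*w\le w$ and $Q_th\le h$. Whenever finitely many starting points $x$ are under consideration, we choose $g\ge x_I+\omega^{-1}\pi_Im_0$ for each of them. Then
\begin{equation}\label{dom}
\int_0^\infty e^{-\omega t}\pi_Im^x(t)\,dt=\int_0^\infty Q_t(x_I+\omega^{-1}\pi_Im_0)\,dt\le h.
\end{equation}

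\begin{proposition}\label{prop-nec}
Statement {\rm(ii)} implies {\rm(i)}.
\end{proposition}

\begin{proof}
We have $m^x(t)=\E X_t\in\cX$ for all $x\in\cX$. Letting $c\to\infty$ in $c^{-1}m^{cx}(t)$ gives $T_tx\in\cX$. Letting $t\to0$ in $t^{-1}m^0(t)$ gives $m_0\in\cX$. This is (A1).

The numbers $p_{ik}(t)=\la Q_te_k,e_i\ra h_k/h_i$ form a substochastic transition function on $I$ with $p_{ik}(t)\to\delta_{ik}$ as $t\to0$. By Kolmogorov's theorem, the off-diagonal entries of such a function have finite derivatives at zero \cite[Section II.2]{Chung}. Now let $i\in I$, and let $x=0$ or $x=e_k$ with $k\in I\setminus\{i\}$. Then $m_i^x(t)=O(t)$. Since $X_{t,i}\ge0$, we obtain $t^{-1/2}X_{t,i}\to0$ in $L^1$. On the other hand,
\[
t^{-1/2}\int_0^t\big\la\sigma(X_s)^*T_{t-s}^*e_i-\sigma(x)^*e_i,\,dW_s\big\ra\to0\quad\text{in }L^2,
\]
by continuity and the moment bounds. So $t^{-1/2}X_{t,i}$ converges in law to a centered Gaussian variable with variance $\la S(x)e_i,e_i\ra$, and this variance must vanish. As $n_0,n_k\ge0$, (A2) follows.
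\end{proof}

For the next two lemmas and the proof of (a), let the parameters be admissible and let $\sigma$ be separated. Then $\sigma(x)^*e_i=\sigma_i(x_i)$ for $i\in I$, with functions $\sigma_i:\R_+\to U$ satisfying
\[
\|\sigma_i(a)\|^2=\lambda_ia,\qquad\|\sigma_i(a)-\sigma_i(a')\|^2\le\ell_i|a-a'|.
\]
For $i\le n$, let $\sigma_i^n$ be the piecewise linear interpolation of $\sigma_i$ on the grid $n^{-1}\N_0$, extended by zero to negative arguments. For $i>n$, put $\sigma_i^n=0$. By convexity of $\|\cdot\|^2$,
\begin{equation}\label{approx}
\|\sigma_i^n(a)\|^2\le\lambda_ia^+,\qquad\text{and}\qquad\|\sigma_i^n(a)-\sigma_i(a)\|^2\le\ell_i/n\quad(a\ge0,\ i\le n).
\end{equation}
The map $\sigma^n(v)=\sum_ie_i\otimes\sigma_i^n(v_i)$ from $H_I$ to $L_2(U,H_I)$ is Lipschitz. By the standard theory \cite[Section 7.1]{DPZ}, the equation
\begin{equation}\label{Vn}
V_t^{n,x}=\pi_Im^x(t)+\int_0^tP_{t-s}\sigma^n(V_s^{n,x})\,dW_s
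\end{equation}
has a unique solution, and this solution is strong. Its moments are bounded uniformly in $n$, because $\|\sigma^n(v)\|_2^2\le\|\lambda\|\|v\|$. If $X$ is a solution of \eqref{SDE}, then $V^{\infty,x}=\pi_IX$ solves \eqref{Vn} with $\sigma_i^\infty=\sigma_i$.

\begin{lemma}
We have $V_t^{n,x}\ge0$ for all $n\in\N$.
\end{lemma}

\begin{proof}
Choose a convex nonincreasing $\varphi\in C^2(\R)$ with bounded first and second derivatives, which vanishes on $\R_+$ and is positive elsewhere. Apply Lemma \ref{lem-app} to $Z_t=e^{-\omega t}V_t^{n,x}$, with $f_s=e^{-\omega s}\pi_Im_0$. Only finitely many $\gamma_i$ are nonzero, and $\gamma_i(s)=0$ when $Z_{s,i}\le0$. Hence the right-hand side of \eqref{ineq} vanishes, and $Z_t\ge0$.
\end{proof}

\begin{lemma}\label{lem-cauchy}
For $x,y\in\cX$ and $t\ge0$ we have
\[
\limsup_{n,k\to\infty}\ e^{-\omega t}\,\E\la w,|V_t^{n,x}-V_t^{k,y}|\ra\le\la w,|x_I-y_I|\ra .
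\]
Here $n$ and $k$ may take the value $\infty$ whenever a corresponding solution is given.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$. As in \cite{YW}, choose a convex $\varphi\in C^2(\R)$ with $\varphi''$ bounded and
\[
(|a|-\varepsilon)^+\le\varphi(a)\le|a|,\qquad|\varphi'(a)|\le1,\qquad|a|\varphi''(a)\le\varepsilon .
\]
We apply Lemma \ref{lem-app} to $Z_t=e^{-\omega t}(V_t^{n,x}-V_t^{k,y})$, with $f=0$ and
\[
\gamma_i(s)=e^{-2\omega s}\|\sigma_i^n(V_{s,i}^{n,x})-\sigma_i^k(V_{s,i}^{k,y})\|^2 .
\]
Both processes are nonnegative, and their means are $\pi_Im^x$ and $\pi_Im^y$. Hence \eqref{approx} and \eqref{dom} give $\E\int_0^\infty\gamma_i(s)\,ds\le4\lambda_ih_i$. So the lemma applies, and the $i$-th term
\[
c_i=\frac{w_i}{2h_i}\,\E\int_0^t\varphi''(Z_{s,i}/h_i)\gamma_i(s)\,ds
\]
in \eqref{ineq} is at most $2\|\varphi''\|_\infty w_i\lambda_i$. This bound is summable and independent of $n,k$. For $i\le n\wedge k$ we also have $\gamma_i(s)\le3\ell_i|Z_{s,i}|+6\ell_i/(n\wedge k)$, so that $\limsup_{n,k}c_i\le\frac32\varepsilon tw_i\ell_i$. By Fatou's lemma for series,
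\[
\limsup_{n,k\to\infty}\E\la w,|Z_t|\ra\le\la w,|x_I-y_I|\ra+\varepsilon\la w,h\ra+\tfrac32\varepsilon t\la w,\ell\ra .
\]
Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ex}]
\emph{Step 1: {\rm(i)} implies {\rm(a)}.} Write $V^n=V^{n,x}$. By Lemma \ref{lem-cauchy} and \eqref{approx},
\[
\E\|\sigma_i^n(V_{s,i}^n)-\sigma_i^k(V_{s,i}^k)\|^2\to0\qquad(n,k\to\infty)
\]
for all $i$ and $s$. This expectation is at most $4\lambda_im_i^x(s)$, which is summable in $i$ and locally integrable in $s$ after summation. Hence $\sigma^n(V^n)$ is a Cauchy sequence in $L^2(\Omega\times[0,T];L_2(U,H_I))$. By \eqref{Vn}, $V_t^n$ converges in $L^2$ to a nonnegative predictable process $V_t$. Checking each coordinate, we see that the limit of $\sigma^n(V^n)$ is $\pi_I\sigma(V)$. The moment bounds pass to $V$, so by \eqref{max} the process
\begin{equation}\label{defX}
X_t^x=m^x(t)+\int_0^tT_{t-s}\sigma(V_s)\,dW_s
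\end{equation}
has a continuous version. It satisfies $\pi_IX^x=V$, and so it is a strong solution.

If $X$ is any solution, then Lemma \ref{lem-cauchy} with $k=\infty$ shows that $\pi_IX$ is the limit of the $V^n$ constructed on the same basis. Thus $X$ is given by \eqref{defX}. This proves pathwise uniqueness, and uniqueness in law for this $\sigma$.

Let $y\to x$. Since $w$ does not depend on the starting points, Lemma \ref{lem-cauchy} gives $\E|X_{s,i}^y-X_{s,i}^x|\to0$ for $i\in I$. These numbers are bounded by $m_i^x(s)+m_i^y(s)$, which is bounded in $\ell^2(I)$. Therefore $\sum_i\ell_i\E|X_{s,i}^y-X_{s,i}^x|\to0$. By \eqref{mild} and dominated convergence, $\pi_IX_t^y\to\pi_IX_t^x$ in $L^2$. The continuity of $\sigma$ and the moment bounds now give $\sigma(X^y)\to\sigma(X^x)$ in $L^4(\Omega\times[0,T])$, and \eqref{max} completes the proof of (a).

\emph{Step 2: the equivalences and {\rm(b)}.} We use the martingale representation theorem \cite[Theorem 8.2]{DPZ}. It says that a continuous square integrable $H$-valued martingale with quadratic variation $\int G_sG_s^*\,ds$, for a predictable Hilbert--Schmidt valued $G$, equals $\int G\,dW$ for some cylindrical Wiener process on an extension of the basis. Apply it to the martingale $\int\sigma(X)\,dW$ and $G=\sigma'(X)$, where $\sigma'$ is another volatility. It follows that all volatilities have the same set of solution laws. By Lemma \ref{lem-tri} and Step 1, (i) implies (iii) and (b). Clearly (iii) implies (ii), and Proposition \ref{prop-nec} closes the circle.

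\emph{Step 3: {\rm(c)}.} Conditionally on the past up to time $s$, the process $X_{s+\cdot}$ is a weak solution starting at $X_s$. So (b) and the continuity in (a) give the Markov property.

Next, take two independent solutions with the same $A$ and $N$ and with admissible data $(x,m_0,n_0)$ and $(x',m_0',n_0')$. By the representation theorem, their sum is a weak solution with data $(x+x',m_0+m_0',n_0+n_0')$. Fix $t$ and $u$, and let $\chi(x,m_0,n_0)=\E e^{\la u,X_t\ra}$. By (b), $\chi$ turns sums of data into products. For the data $k^{-1}(x,m_0,n_0)$, formula \eqref{mild} gives $\E\|X_t\|^2=O(1/k)$. So $\chi(x,m_0,n_0)$ is the $k$-th power of a number that tends to $1$, and it is therefore nonzero.

The function $x\mapsto\chi(x,0,0)$ is continuous and multiplicative on the convex cone $\cX$. Its continuous logarithm vanishing at $0$ is additive. Through the decomposition $x=(x_I^++x_J)-x_I^-$, this logarithm extends to a continuous linear functional $\la\psi(t,u),\cdot\ra$ on $H$. Taking $e^{\phi(t,u)}=\chi(0,m_0,n_0)$ proves (c).
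\end{proof}

\section{The self-adjoint square root}\label{sec-non}

\subsection{Formulation of the non-uniqueness result}

Let $H=\R^4$, $I=\{1,2,3\}$ and $J=\{4\}$. For $\delta>0$ and $|\rho|\le1$, consider the Heston type equation
\begin{equation}\label{heston}
dX_t=\delta(e_1+e_2+e_3)\,dt+S(X_t)^{1/2}\,dW_t,
\end{equation}
where
\[
S(x)=\sum_{i=1}^3x_in_i=2\begin{pmatrix}x_1&0&0&\rho x_1\\0&x_2&0&\rho x_2\\0&0&x_3&\rho x_3\\\rho x_1&\rho x_2&\rho x_3&x_1+x_2+x_3\end{pmatrix}.
\]
The parameters are admissible. By Theorem \ref{thm-ex}, weak solutions exist and are unique in law.

\begin{theorem}\label{thm-non}
Let $0<|\rho|\le1$. There is $\delta_0>0$ such that, for every $\delta\in(0,\delta_0]$ and every starting point in $\R_+^3\times\R$, pathwise uniqueness fails for \eqref{heston}, and there is no strong solution.
\end{theorem}

\begin{corollary}
Consider the assertion that \eqref{SDE} with $\sigma=S^{1/2}$ has a pathwise unique strong solution for all admissible parameters and all starting points. It is true if $|I|\le1$ or $J=\emptyset$. It is false if $|I|\ge3$ and $J\ne\emptyset$.
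\end{corollary}

\begin{proof}
If $|I|\le1$, then $S^{1/2}$ is separated by \eqref{PS}. If $J=\emptyset$, then $S^{1/2}=\sigma_\triangle$. In both cases Theorem \ref{thm-ex} applies. For the last claim, add coordinates without drift and noise to \eqref{heston}.
\end{proof}

We have not been able to decide the remaining case $|I|=2$, $J\ne\emptyset$.

\begin{remark}\label{rem-STY}
Equation \eqref{heston} satisfies all hypotheses of the existence theorem in \cite[Section 3.1]{STY}, so that theorem does not hold as stated. Its proof applies a linear map $\Lambda$ for which $\Lambda S\Lambda^*$ is block diagonal, and then identifies $\Lambda S^{1/2}$ with $(\Lambda S\Lambda^*)^{1/2}$. However, $\Lambda S^{1/2}$ need not be self-adjoint. The volatility actually treated there is $\Lambda^{-1}(\Lambda S\Lambda^*)^{1/2}$, which equals $\sigma_\triangle$. The resulting laws are the same. The finite dimensional theorem of \cite{FM}, which makes a particular choice of the root, is not affected.
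\end{remark}

\subsection{Proof of the non-uniqueness result}

In this subsection $x$ and $y$ denote points of $\R_+^3$, and $z=(x,y)\in\R_+^6$. We write $|z|$ for the Euclidean norm and put $r=z_1+\dots+z_6$. Let
\[
a_i(x)=2^{-1/2}S(x)^{1/2}e_i,\qquad\alpha_i(z)=a_i(x),\qquad\alpha_{i+3}(z)=a_i(y)\qquad(i=1,2,3).
\]
These $\R^4$-valued functions are continuous and homogeneous of degree $1/2$. The vectors $a_1(x),a_2(x),a_3(x)$ are orthogonal, and $\|\alpha_k\|^2=z_k$. The $I$-components of two solutions with the same $W$ satisfy
\begin{equation}\label{two}
dZ_{t,k}=\delta\,dt+\sqrt2\,\la\alpha_k(Z_t),dW_t\ra,\qquad k=1,\dots,6.
\end{equation}
The generator of \eqref{two} is $L+\delta B$. Here, and for later use,
\[
Lf=\sum_{k,l}\la\alpha_k,\alpha_l\ra\partial_k\partial_lf,\qquad Bf=\sum_k\partial_kf,\qquad Df=\sum_k(\partial_kf)\alpha_k .
\]
Note that $L(fg)=fLg+gLf+2\la Df,Dg\ra$. If $s$ is a sum of distinct coordinates, then $\|Ds\|^2\le2s$ by orthogonality.

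We shall construct a function $\Psi$ that is subharmonic for \eqref{two} away from the origin, negative on the diagonal, positive at some point, and homogeneous of degree $1-\frac72\delta$. The motivation for this degree is as follows. For a single solution, $(x_1+x_2+x_3)^{1-3\delta}$ is harmonic. When one of the six coordinates dominates, four of the others receive immigration that increases the difference of the two solutions. The number $\frac72$ lies between $3$ and $4$. With two factors, the corresponding numbers would both be $2$.

The first lemma is the only place where $\rho\ne0$ is used.

\begin{lemma}\label{lem-geo}
There are $\eta\in(0,\frac12)$ and $\theta\in(0,1)$ with the following property. Let $j\in\{1,2,3\}$, $k\in\{1,\dots,6\}\setminus\{j,j+3\}$ and $s=r-z_k$. If $0<s\le\eta r$, then
\[
\min(x_j,y_j)\,\|Ds\|^2\le\theta^2s^2 .
\]
\end{lemma}

\begin{proof}
By symmetry we may assume $z_k=x_i$, where $\{i,j,l\}=\{1,2,3\}$. Then $Ds=\xi+\zeta$ with $\xi=a_j(x)+a_l(x)$ and $\zeta=a_1(y)+a_2(y)+a_3(y)$, and $\|\xi\|^2+\|\zeta\|^2=s$.

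Suppose the claim fails. By homogeneity there is a sequence of points with $s=1$, $x_i\to\infty$ and $\liminf\min(x_j,y_j)\|Ds\|^2\ge1$. We have $\min(x_j,y_j)\le\frac12$ and $\|Ds\|^2=2-\|\xi-\zeta\|^2$. Hence $x_j,y_j\to\frac12$ and $\xi-\zeta\to0$. It follows that $x_l\to0$ and $y\to e_j/2$, and therefore
\[
a_j(x)\to b:=a_j(e_j/2)=\tfrac12n_j^{1/2}e_j\in\lin\{e_j,e_4\}.
\]
On the other hand,
\[
x_i\la n_ia_j(x),a_j(x)\ra\le\la S(x)a_j(x),a_j(x)\ra=\tfrac12\|S(x)e_j\|^2=\tfrac12x_j^2\|n_je_j\|^2
\]
is bounded. Thus $0=\la n_ib,b\ra=2b_4^2$. So $e_j$ is an eigenvector of $n_j^{1/2}$, hence of $n_j$, which contradicts $\rho\ne0$.
\end{proof}

Put $\beta=(1-\theta)^2/60$. For $j,k,s$ as in Lemma \ref{lem-geo} and $p\in\{x_j,y_j\}$, define
\[
h_{p,k}=2\Big(\frac{s}{\eta r}\Big)^{\beta}\Big(p-\frac12\,p^{3/2}s^{-1/2}\Big),
\]
with value $0$ where $s=0$. Since $p\le s$, we have
\begin{equation}\label{hbounds}
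p\Big(\frac s{\eta r}\Big)^\beta\le h_{p,k}\le2p\Big(\frac s{\eta r}\Big)^\beta .
\end{equation}
Let $\mathcal C$ be the space of functions that are homogeneous of degree one, of class $C^1$ on $\R_+^6\setminus\{0\}$ and of class $C^2$ in the open orthant, and for which all $\sqrt{z_lz_m}\,\partial_l\partial_mf$ are bounded.

\begin{lemma}\label{lem-h}
We have $h_{p,k}\in\mathcal C$, and $h_{p,k}$ and its gradient vanish where $s=0<r$. Moreover, $Lh_{p,k}\le0$ at all points of the open orthant where $p=\min(x_j,y_j)$ and $s\le\eta r$.
\end{lemma}

\begin{proof}
Put $\chi=(s/r)^\beta$. The function $h_{p,k}$ is a linear combination of two monomials in $p,s,r$, each at most $p\chi$. Differentiating such a monomial in $z_l$ produces factors $O(1/q)$, where $q\in\{p,s,r\}$ is a linear form containing $z_l$. In particular $q\ge z_l$ and $q\ge p$. Hence the first derivatives, and the second derivatives multiplied by $\sqrt{z_lz_m}$, are $O(\chi)$. The first derivatives are continuous where $s>0$. This proves the first assertion.

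Now put $g=p-\frac12p^{3/2}s^{-1/2}$. We have $\|Dp\|=\sqrt p$, and Lemma \ref{lem-geo} gives $(p/s)\|Ds\|\le\theta\sqrt p$. Therefore
\[
Lg=-\frac{3}{8\sqrt{ps}}\Big\|Dp-\frac ps\,Ds\Big\|^2\le-\frac38(1-\theta)^2\sqrt{p/s}.
\]
From $\|Ds\|^2\le2s$ and $\|Dr\|^2\le2r$ we obtain $\|Dg\|\le2\sqrt p$ and $\|D\chi\|\le3\beta\chi/\sqrt s$, as well as
\[
L\chi=\chi\Big(\beta^2\Big\|\frac{Ds}s-\frac{Dr}r\Big\|^2-\beta\frac{\|Ds\|^2}{s^2}+\beta\frac{\|Dr\|^2}{r^2}\Big)\le\frac{10\beta\chi}s .
\]
Since $0\le g/s\le\sqrt{p/s}$, we conclude that
\[
L(g\chi)\le\chi\sqrt{p/s}\,\Big(-\frac38(1-\theta)^2+12\beta+10\beta\Big)\le0 .\qedhere
\]
\end{proof}

For $j=1,2,3$, let $q_j$ be the minimum of $x_j$, $y_j$ and the eight functions $h_{p,k}$ belonging to $j$. Define
\[
F=\frac9{10}\,r+\frac1{100}\,|z|-2(q_1+q_2+q_3),\qquad\gamma=\frac72\,\delta,\qquad\Psi=F\,r^{-\gamma},
\]
with $\Psi(0)=0$. We assume $\delta<\frac17$, so that $\gamma<\frac12$ and $\Psi$ is continuous. Let $\mathsf v=(1,0,\dots,0)$. On the diagonal we have $s\ge r/2\ge\eta r$, so that $q_j=x_j$ by \eqref{hbounds}. Consequently
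\begin{equation}\label{signs}
\Psi\le-\tfrac9{100}\,r^{1-\gamma}\ \text{ on }\{x=y\},\qquad\Psi(\mathsf v)=\tfrac{91}{100},\qquad|\Psi|\le Cr^{1-\gamma}.
\end{equation}

The function $F$ is the maximum of the finitely many functions
\[
f=\tfrac9{10}r+\tfrac1{100}|z|-2(f_1+f_2+f_3)\in\mathcal C,
\]
where $f_j$ is one of the ten functions defining $q_j$. We call $f$ \emph{active} at $z$ if $f(z)=F(z)$, that is, if $f_j(z)=q_j(z)$ for all $j$.

\begin{proposition}\label{prop-sub}
There is $\delta_0\in(0,\frac17)$ such that, for $\delta\le\delta_0$, we have $(L+\delta B)(fr^{-\gamma})\ge0$ at every point of the open orthant at which $f$ is active.
\end{proposition}

\begin{proof}
By homogeneity we work on the simplex $\Delta=\{r=1\}$. There
\begin{equation}\label{expansion}
(L+\delta B)(fr^{-\gamma})=Lf+\delta\,\mathcal Ef+O(\delta^2)
\end{equation}
uniformly, where
\[
\mathcal Ef=Bf-7\la Df,Dr\ra+\tfrac72f\|Dr\|^2 .
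\]
The function $\mathcal Ef$ is continuous on $\Delta$ and independent of $\delta$.

\emph{Step 1: the term $Lf$.} Let $f$ be active at an interior point, and suppose that $f_j=h_{p,k}$. Then $s\le\eta r$ by \eqref{hbounds}. Also $p=\min(x_j,y_j)$, because $p-\frac12p^{3/2}s^{-1/2}$ is strictly increasing in $p\in[0,s]$. So Lemma \ref{lem-h} gives $Lf_j\le0$. The other choices of $f_j$ are linear. Hence $Lf\ge\frac1{100}L|z|$.

The function
\[
L|z|=\frac1{|z|}\sum_k\Big\|\alpha_k-\frac{z_k}{|z|^2}\sum_lz_l\alpha_l\Big\|^2
\]
is continuous and nonnegative on $\Delta$. If it vanishes, then $\alpha_k=z_kc$ for all $k$ and some $c\in\R^4$. By orthogonality, at most one coordinate $x_i$ and at most one coordinate $y_j$ are then nonzero. If both are nonzero, then $\|\alpha_k\|^2=z_k$ forces $x_i=y_j$, and thus $n_i^{1/2}e_i=n_j^{1/2}e_j$. The left side has a positive $i$-th coordinate, and the right side lies in $\lin\{e_j,e_4\}$, so $i=j$. Therefore $L|z|>0$ on $\Delta$, except possibly at the six vertices and the three points $(e_i,e_i)/2$.

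\emph{Step 2: the vertices.} By symmetry, consider the vertex $\mathsf v$, where $z_1=x_1=1$. At nearby interior points, no $h_{p,k}$ with $k\ne1$ attains the minimum, because $r-z_k>\eta$. On the other hand, $h_{p,1}<p$ there by \eqref{hbounds}. So an active $f$ has $f_1=y_1$, while $f_2$ and $f_3$ are of the form $h_{p,1}$. By Lemma \ref{lem-h}, at $\mathsf v$ we have
\[
f=\tfrac{91}{100},\qquad Bf=\tfrac{54}{10}+\tfrac1{100}-2,\qquad Df=f\,Dr,\qquad\|Dr\|^2=1 .
\]
Thus $\mathcal Ef=Bf-\frac72f=\frac9{40}>0$.

\emph{Step 3: the points $(e_i,e_i)/2$.} Near such a point, $r-z_k>\eta$ for all $k$. So an active $f$ has the form
\[
f=-\tfrac1{10}r+\tfrac1{100}|z|+\sum_j\pm(x_j-y_j).
\]
At the point itself,
\[
f=-\tfrac1{10}+\tfrac{\sqrt2}{200},\qquad Bf=-\tfrac6{10}+\tfrac{\sqrt2}{100},\qquad Df=f\,Dr,\qquad\|Dr\|^2=2 .
\]
Thus $\mathcal Ef=Bf-7f=\frac1{10}-\frac{\sqrt2}{40}>0$.

\emph{Step 4.} By continuity, there are an open neighborhood $O$ of the nine points in $\Delta$ and $c_0>0$, both independent of $\delta$, such that active functions satisfy $\mathcal Ef\ge c_0$ in $O$. They also satisfy $Lf\ge0$ there. By Step 1 and compactness, we may assume that they satisfy $Lf\ge c_0$ outside $O$. So \eqref{expansion} is nonnegative for all small $\delta$.
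\end{proof}

From now on let $\delta\le\delta_0$. Equation \eqref{two} has weak solutions in $\R_+^6$ from every starting point. Indeed, after replacing $z$ by $z^+$ its coefficients are continuous and of linear growth, and each $2Z_k$ is then a squared Bessel process of dimension $2\delta$.

\begin{lemma}\label{lem-ito}
Let $Z$ solve \eqref{two} with $Z_0\ne0$, and let $\tau$ be its hitting time of $0$. Then
\[
\Psi(Z_{t\wedge\tau})\ge\Psi(Z_0)+\int_0^{t\wedge\tau}\la\xi_u,dW_u\ra
\]
for a predictable process $\xi$ with $\|\xi\|^2\le C(1+r(Z))$.
\end{lemma}

\begin{proof}
A squared Bessel process of positive dimension spends zero time at $0$. So $Z_t$ lies in the open orthant for almost all $t$. First stop $Z$ when $r(Z)$ leaves a compact subinterval of $(0,\infty)$. It\^o's formula then holds for $fr^{-\gamma}$ with $f\in\mathcal C$. To see this, apply it to $Z+\varepsilon(1,\dots,1)$ and let $\varepsilon\to0$, using $|\la\alpha_k,\alpha_l\ra|\le\sqrt{z_kz_l}$ and dominated convergence.

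By Tanaka's formula and induction, the differential of the maximum of finitely many continuous semimartingales is that of a predictably chosen maximizer, plus the differential of an increasing process. Proposition \ref{prop-sub} now gives the inequality, with $\xi=\sqrt2\,D(fr^{-\gamma})(Z)$ for an active $f$. We have $\|\xi\|\le Cr^{1/2-\gamma}$ and $\gamma<\frac12$. Since $\Psi$ is continuous at $0$, the stopping can be removed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-non}]
\emph{Step 1: small immigrants.} Let $\varepsilon>0$. Take independent copies of a weak solution of \eqref{two} starting at $\varepsilon\mathsf v$. Stop each copy when it hits $0$, and concatenate the copies and their Brownian motions. If a copy never hits $0$, it is the last one. Let $K_t^\varepsilon$ be the number of copies started in $[0,t]$. The lifetimes are independent, identically distributed and positive, so $\E K_t^\varepsilon<\infty$. We obtain a Brownian motion $W^\varepsilon$ and a right-continuous process $Z^\varepsilon$ with
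\[
Z_{t,k}^\varepsilon=\varepsilon K_t^\varepsilon\,\mathsf v_k+\delta t+\sqrt2\int_0^t\la\alpha_k(Z_u^\varepsilon),dW_u^\varepsilon\ra .
\]
Put $\nu_t^\varepsilon=\varepsilon\,\E K_t^\varepsilon$. By localization, $r(Z^\varepsilon)$ is a submartingale with $\E\, r(Z_t^\varepsilon)=\nu_t^\varepsilon+6\delta t$.

At each start, $\Psi(Z^\varepsilon)$ jumps from $0$ to $\varepsilon^{1-\gamma}\Psi(\mathsf v)$. We sum Lemma \ref{lem-ito} over the copies. The resulting stochastic integral is a square integrable martingale, so
\begin{equation}\label{key}
\E\Psi(Z_t^\varepsilon)\ge\Psi(\mathsf v)\,\varepsilon^{-\gamma}\nu_t^\varepsilon\ge0 .
\end{equation}
By \eqref{signs}, the left side is at most $C(1+\nu_t^\varepsilon+6\delta t)$. Hence $\nu_t^\varepsilon\to0$ as $\varepsilon\to0$.

\emph{Step 2: the limit.} By Doob's inequality, $\sup_{t\le T}r(Z_t^\varepsilon)$ is bounded in probability as $\varepsilon\to0$. After stopping at a high level, the coefficients are bounded. So Kolmogorov's criterion shows that the continuous processes $(Z^\varepsilon-\varepsilon K^\varepsilon\mathsf v,W^\varepsilon)$ are tight. By Step 1, $\varepsilon K^\varepsilon\to0$ locally uniformly in probability. Along a subsequence, $(Z^\varepsilon,W^\varepsilon)$ therefore converges in law to a continuous pair $(Z,W)$.

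The process $W$ is a Brownian motion in the filtration of $(Z,W)$. Stochastic integrals with respect to Brownian motions converge in law when the integrands converge jointly with them \cite[Theorem 2.2]{KP}. Since the $\alpha_k$ are continuous, $Z$ solves \eqref{two} with $Z_0=0$.

By \eqref{signs}, the variables $\Psi(Z_t^\varepsilon)$ are bounded in $L^{1/(1-\gamma)}$. Thus \eqref{key} yields $\E\Psi(Z_t)\ge0$. Write $Z=(X_I,Y_I)$ and let $t>0$. If $X_{I,t}=Y_{I,t}$ almost surely, then \eqref{signs} and $\E\, r(Z_t)=6\delta t>0$ give $\E\Psi(Z_t)<0$, a contradiction. Define the fourth components by the stochastic integrals in \eqref{heston}. Then $X$ and $Y$ are two solutions starting at $0$, driven by the same $W$, with $\mathbb P(X_t\ne Y_t)>0$ for all $t>0$.

\emph{Step 3: other starting points and strong solutions.} For any solution, $2(X_1+X_2+X_3)$ is a squared Bessel process of dimension $6\delta<2$, so it hits $0$ almost surely. Follow a solution up to this time. Then continue with an independent copy of the pair from Step 2, shifted in the fourth coordinate. This shows that pathwise uniqueness fails from every starting point.

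Finally, extend the coefficient to $\R^4$ by taking positive parts of the first three coordinates. Solutions starting in $\cX$ stay in $\cX$, so they are unique in law by Theorem \ref{thm-ex}. By Cherny's theorem \cite[Theorem 3.2]{Cherny}, uniqueness in law and the existence of a strong solution together imply pathwise uniqueness. Hence there is no strong solution.
\end{proof}

\section{Examples}\label{sec-examples}

\subsection{Processes of Cox--Ingersoll--Ross type}

Let $I=\N$ and $J=\emptyset$. Let $m_0,\lambda\in\ell^2$ be nonnegative, and let $A$ generate a positive $C_0$-semigroup on $\ell^2$. By Theorem \ref{thm-ex}, the system
\[
dX_{t,i}=(m_0+AX_t)_i\,dt+\sqrt{\lambda_iX_{t,i}}\,dW_{t,i},\qquad i\in\N,
\]
understood in the sense of \eqref{mild}, has a unique strong solution for every nonnegative $x\in\ell^2$. One may take $A=-\mathrm{Id}$, a discrete Laplacian, or a diagonal operator with arbitrarily large speeds of mean reversion. None of these is covered by \cite{STY}.

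\subsection{Processes of Heston type}

Let $\iota:I\to J$ be injective, $\lambda\in H_I^+$ and $|\rho_i|\le1$. Put $n_0=0$ and
\[
n_i=\lambda_i\big(e_i\otimes e_i+\rho_i(e_i\otimes e_{\iota(i)}+e_{\iota(i)}\otimes e_i)+e_{\iota(i)}\otimes e_{\iota(i)}\big).
\]
The ranges of the $n_i$ are orthogonal, so $S(x)^{1/2}=\sum_i\sqrt{x_i}\,n_i^{1/2}$ is separated. Hence Theorem \ref{thm-ex}(a) applies to the self-adjoint root, for every drift satisfying (A1). The condition $(\rho_i)\in\ell^2(I)$ of \cite{STY} is not needed, and $A$ may act on $H_J$ as the generator of the shift on a space of forward curves. In contrast, the three variance factors in \eqref{heston} are correlated with one and the same coordinate.

\appendix

\section{An inequality for stochastic convolutions}\label{app}

Let $(Q_t)$ be a positive $C_0$-semigroup on $H_I$. Let $h,w\in H_I$ have strictly positive coordinates and satisfy $Q_th\le h$ and $Q_t^*w\le w$ for all $t$. Let $\varphi\in C^2(\R)$ be convex and nonnegative, with $\varphi(0)=0$ and with $\varphi'$ and $\varphi''$ bounded. Then
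\[
\Phi(z)=\sum_{i\in I}w_ih_i\,\varphi(z_i/h_i)
\]
is a Lipschitz function on $H_I$.

\begin{lemma}\label{lem-app}
Let $z\in H_I$, let $f:\R_+\to H_I$ be continuous, and let $G$ be a predictable $L_2(U,H_I)$-valued process with $\E\int_0^t\|G_s\|_2^2\,ds<\infty$. For $s\le t$ put
\[
Z_s=Q_sz+\int_0^sQ_{s-u}(f_u\,du+G_u\,dW_u),\qquad\gamma_i(s)=\|G_s^*e_i\|^2 .
\]
Suppose that $\sum_i(w_i/h_i)\,\E\int_0^t\gamma_i(s)\,ds<\infty$. Suppose also that either $f=0$, or $f\ge0$ and $\varphi$ is nonincreasing. Then
\begin{equation}\label{ineq}
\E\Phi(Z_t)\le\Phi(z)+\sum_{i\in I}\frac{w_i}{2h_i}\,\E\int_0^t\varphi''(Z_{s,i}/h_i)\,\gamma_i(s)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau>0$ and $q_{ik}=\la Q_\tau e_k,e_i\ra\ge0$. For fixed $i$, the weights $q_{ik}h_k/h_i$ sum to at most one. Since $\varphi(0)=0$, Jensen's inequality gives
\[
h_i\,\varphi\big((Q_\tau v)_i/h_i\big)\le\sum_kq_{ik}h_k\,\varphi(v_k/h_k),\qquad v\in H_I.
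\]
Multiplying by $w_i$, summing, and using $Q_\tau^*w\le w$, we obtain
\begin{equation}\label{contract}
\Phi(Q_\tau v)\le\Phi(v).
\end{equation}

Now let $\tau=t/n$ and $[s]=\tau\lfloor s/\tau\rfloor$, and put
\[
Z_s^\tau=Q_{[s]}z+\int_0^sQ_{[s]-[u]}(f_u\,du+G_u\,dW_u).
\]
Between grid points we have $dZ_s^\tau=f_s\,ds+G_s\,dW_s$. At a grid point $s>0$ we have $Z_s^\tau=Q_\tau Z_{s-}^\tau$. On each grid interval, apply It\^o's formula to $w_ih_i\varphi(Z_i^\tau/h_i)$, take expectations, and sum over $i$. The terms containing $f$ are nonpositive, and by \eqref{contract} so are the jumps of $\Phi(Z^\tau)$. This proves \eqref{ineq} with $Z^\tau$ in place of $Z$.

By strong continuity of $(Q_t)$ and dominated convergence, $Z_s^\tau\to Z_s$ in $L^2$ for each $s$ as $n\to\infty$. The left side of \eqref{ineq} converges because $\Phi$ is Lipschitz. The right side converges by dominated convergence, with majorant $\|\varphi''\|_\infty(w_i/h_i)\gamma_i(s)$.
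\end{proof}

\begin{thebibliography}{99}
\bibitem{AJT} E. Abi Jaber and S. Tappe, \emph{Stochastic invariance in infinite dimension beyond Lipschitz coefficients}, arXiv:2602.18902 (2026).
\bibitem{BMP} K. Burdzy, C. Mueller and E. Perkins, \emph{Nonuniqueness for nonnegative solutions of parabolic stochastic partial differential equations}, Illinois J. Math. 54 (2010).
\bibitem{Chen} Y.-T. Chen, \emph{Pathwise nonuniqueness for the SPDEs of some super-Brownian motions with immigration}, Ann. Probab. 43 (2015).
\bibitem{Cherny} A. S. Cherny, \emph{On the uniqueness in law and the pathwise uniqueness for stochastic differential equations}, Theory Probab. Appl. 46 (2002).
\bibitem{Chung} K. L. Chung, \emph{Markov Chains with Stationary Transition Probabilities}, 2nd ed., Springer, 1967.
\bibitem{CCK} S. Cox, C. Cuchiero and A. Khedher, \emph{Infinite-dimensional Wishart processes}, Electron. J. Probab. 29 (2024).
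\bibitem{CKK} S. Cox, S. Karbach and A. Khedher, \emph{Affine pure-jump processes on positive Hilbert--Schmidt operators}, Stochastic Process. Appl. 151 (2022).
\bibitem{CDGS} C. Cuchiero, L. Di Persio, F. Guida and S. Svaluto-Ferro, \emph{Measure-valued affine and polynomial diffusions}, Stochastic Process. Appl. 175 (2024).
\bibitem{DPZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.
\bibitem{DeB} D. DeBlassie, \emph{Uniqueness for diffusions degenerating at the boundary of a smooth bounded set}, Ann. Probab. 32 (2004).
\bibitem{DFS} D. Duffie, D. Filipovi\'c and W. Schachermayer, \emph{Affine processes and applications in finance}, Ann. Appl. Probab. 13 (2003).
\bibitem{FM} D. Filipovi\'c and E. Mayerhofer, \emph{Affine diffusion processes: theory and applications}, Radon Ser. Comput. Appl. Math. 8 (2009); arXiv:0901.4003.
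\bibitem{Huber} F. Huber, \emph{Pathwise non-uniqueness of the rough CIR and the rough Heston model}, arXiv:2612.01310 (2026).
\bibitem{Kunze} M. C. Kunze, \emph{Stochastic reaction-diffusion systems with H\"older continuous multiplicative noise}, arXiv:1209.4821.
\bibitem{KP} T. G. Kurtz and P. Protter, \emph{Weak limit theorems for stochastic integrals and stochastic differential equations}, Ann. Probab. 19 (1991).
\bibitem{LP} M. Larsson and S. Pulido, \emph{Polynomial diffusions on compact quadric sets}, Stochastic Process. Appl. 127 (2017).
\bibitem{MMP} P. Michel, S. Mischler and B. Perthame, \emph{General relative entropy inequality: an illustration on growth models}, J. Math. Pures Appl. 84 (2005).
\bibitem{Neuman} E. Neuman, \emph{Pathwise nonuniqueness in the rough Heston model}, arXiv:2612.02277 (2026).
\bibitem{PS} R. T. Powers and E. St{\o}rmer, \emph{Free states of the canonical anticommutation relations}, Comm. Math. Phys. 16 (1970).
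\bibitem{STY} T. Schmidt, S. Tappe and W. Yu, \emph{Infinite dimensional affine processes}, Stochastic Process. Appl. 130 (2020); arXiv:1907.10337. Our references are to the arXiv version.
\bibitem{SS} T. Shiga and A. Shimizu, \emph{Infinite dimensional stochastic differential equations and their applications}, J. Math. Kyoto Univ. 20 (1980).
\bibitem{SV} P. Spreij and E. Veerman, \emph{Affine diffusions with non-canonical state space}, Stoch. Anal. Appl. 30 (2012).
\bibitem{YW} T. Yamada and S. Watanabe, \emph{On the uniqueness of solutions of stochastic differential equations}, J. Math. Kyoto Univ. 11 (1971).
\end{thebibliography}

\end{document}
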